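# The Area of Right Angle Crossing Drawings with Three Bends per Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a RAC drawing, edges are polylines that cross only at right angles. Three is the smallest number of bends per edge with which every graph has such a drawing. The grid area that these drawings require was known to be $O(n^3)$ and not $O(n^2)$.

We determine this area up to one logarithmic factor. (i) Every $n$-vertex graph has a 3-bend RAC drawing of area $O(n^3/\log n)$. (ii) Every 3-bend RAC drawing of $K_n$ has area $\Omega(n^3/\log^2 n)$, and the same holds for almost all graphs. (iii) A fourth bend saves a polynomial factor: every graph has a 4-bend RAC drawing of area $O(n^{8/3})$.

## 1 Introduction

Beyond-planarity studies drawings in which crossings are allowed but restricted. One of its main models restricts their geometry. Experiments indicate that crossings at large angles do little harm to readability [9]. This led Didimo, Eades and Liotta [7] to introduce *right-angle-crossing* (RAC) drawings, in which any two crossing segments are perpendicular.

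The number of bends per edge divides the subject into two parts. With at most two bends, only graphs with $O(n)$ edges can be drawn, and much work has gone into the constants [2, 3, 4, 7, 10, 13]. With three bends every graph can be drawn [7], and the question becomes how large the grid must be.

The construction of [7] has area $O(n^4)$. Di Giacomo, Didimo, Liotta and Meijer [6] obtained $O(n^3)$ with four bends, and Rahmati and Emami [12] obtained $O(n^{11/4})$ with six. The closest work to ours is by Förster and Kaufmann [8], who obtained $O(n^3)$ with three bends and $O(n^2)$ with eight. They also showed that, with three bends, quadratic area suffices for $p$-partite graphs with fixed $p$, but not in general. This left the exponent for three bends anywhere between $2$ and $3$.

Our starting point is the axis-parallel model (apRAC) of Angelini, Bekos, Katheder, Kaufmann, Pfister and Ueckerdt [3], in which all crossing segments are horizontal or vertical. They observe that for three or more bends it captures the same graphs as the general model. It does not give the same area: axis-parallel crossings lie on grid points, so $K_n$ needs area $\Omega(n^4)$. Nevertheless, the model guides both of our bounds. Our constructions are apRAC drawings on a tilted grid, and our lower bound finds a large axis-parallel structure in an arbitrary drawing.

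We prove the following.

- Every graph has a 3-bend RAC drawing of area $O(n^3/\log n)$ (Theorem 2). So the cubic bound of [8] is not optimal.
- Every 3-bend RAC drawing of $K_n$ has area $\Omega(n^3/\log^2 n)$ (Theorem 3). So the exponent is $3$. The bound allows arbitrary slopes, arbitrary aspect ratio and non-simple drawings, and it holds for almost all graphs (Corollary 9).
- Every graph has a 4-bend RAC drawing of area $O(n^{8/3})$ (Theorem 10). This improves on both [6] and [12], and it separates four bends from three.

The constructions borrow two ideas. Tilting the crossing directions against the grid, so that many parallel lines fit into little space, is used in [8, 12]. Arranging the vertices in a slightly skewed array is adapted from the dense 2-bend construction in [3].

## 2 Preliminaries

A *$b$-bend RAC drawing* places vertices and bends on distinct points of $\mathbb Z^2$ and draws each edge as a polyline with at most $b$ bends. Any two segments are disjoint, or meet only in a common endpoint, or cross at a right angle in a point interior to both. Consecutive segments of an edge are not collinear. The *area* is that of the bounding box. A segment is *oblique* if it is neither horizontal nor vertical.

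A segment incident to a vertex $u$ is a *spoke* of $u$, and the spokes of $u$ form its *star*. Segments that are not spokes are *middle segments*. A middle segment that follows a spoke of $u$ along an edge is a *ray* of $u$. It is directed away from the spoke, and their common bend is an *elbow* of $u$. With at most three bends, every middle segment is a ray.

**Property 1** (cf. [7])**.** *A vertex has at most two spokes of each slope, and no segment crosses two spokes of the same vertex.*

**Property 2.** *In a 3-bend RAC drawing with $n$ vertices, any set of $\Omega(n^2)$ edges contains $\Omega(n^4)$ pairs of crossing middle segments.*

*Proof.* The crossing lemma [1, 11] says that $e\ge4n$ edges on $n$ vertices have $\Omega(e^3/n^2)$ crossings. By Property 1, only $O(n^3)$ crossings involve a spoke. ∎

The rays of a vertex have to avoid its oblique spokes. Let $u$ be the origin and let $P$ be a set of points above $u$. We call $P$ *free* if, for all distinct $p,q\in P$, the half-line going east from $p$ misses the segment $uq$. Equivalently, the points have distinct heights, and $x/y$ strictly decreases as the height increases. We use the same term for rotated and reflected configurations.

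**Lemma 1.** *Let $p_i=(x_i,y_i)$, $1\le i\le N$, be a free set with $y_1<\dots<y_N$ and pairwise distances at least $1$. Let $a$ and $b$ be its horizontal and vertical extent, and let $X=\max\{0,x_1,\dots,x_N\}$. Then:*

1. *$N-1\le a+b+2X\ln(y_N/y_1)$.*
2. *If $x_i\le y_i$ for all $i$, then $N-1\le a+3b$.*

*Proof.* Since $x_{i+1}/y_{i+1}<x_i/y_i$, we have $x_{i+1}-x_i<x_{i+1}(1-y_i/y_{i+1})$. The right-hand side is at most $X\ln(y_{i+1}/y_i)$, and in the second case it is at most $y_{i+1}-y_i$. This bounds the total increase of the sequence $(x_i)$. Its total decrease exceeds its total increase by at most $a$. Finally, $N-1\le b+\sum_i|x_{i+1}-x_i|$. ∎

Thus $n$ parallel rays require a star of diameter only about $n/\log n$. This is the source of the logarithm in Theorem 2.

For the constructions, fix an integer $L\ge100$ and put
$$T(a,b)=\left(a+\tfrac bL,\ b-\tfrac aL\right),\qquad \ell=L+\tfrac1L .$$

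**Property 3.** *The lattice $T(\mathbb Z^2)$ contains $\ell\mathbb Z^2$. For integers $|a|,|b|\le0.03L$, the point $T(a,b)$ differs from $(a,b)$ by at most $0.03$ in each coordinate, and no two such points share a coordinate.*

Indeed, $T(L,1)=(\ell,0)$ and $T(-1,L)=(0,\ell)$. As $T$ is a similarity of ratio greater than $1$, a RAC drawing on $T(\mathbb Z^2)$ inside a square of side $s$ yields a RAC drawing on $\mathbb Z^2$ of area $O(s^2)$.

## 3 Every graph has a 3-bend RAC drawing of subcubic area

**Theorem 2.** *Every $n$-vertex graph has a 3-bend RAC drawing of area $O(n^3/\log n)$.*

*Proof.* Let $k\ge2$, $m=\lfloor\log_2k\rfloor$ and $L=100k^2$. We draw the complete graph on the $mk^2$ triples $v=(g,i,j)$ with $1\le g\le m$ and $0\le i,j<k$. We call $g(v)=g$ the *group* of $v$ and put
$$\operatorname{col}(v)=gk+i,\quad \operatorname{row}(v)=(m-g)k+j,\quad \alpha(v)=2kj+i,\quad\beta(v)=2ki+j .$$
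The groups are $k\times k$ arrays along a descending diagonal. Within a group, both $\alpha$ and $\beta$ are injective. Along a row $\beta$ grows in steps of $2k$, and along a column so does $\alpha$. We place $v$ at
$$T(\alpha(v),\beta(v))+3\ell\,(\operatorname{col}(v),\operatorname{row}(v)).$$

Let $u$ precede $v$ in the lexicographic order of $(\operatorname{col},\operatorname{row})$. Put $e=0$ if $\operatorname{row}(u)>\operatorname{row}(v)$, and $e=2$ otherwise. If $e=2$, then $g(u)=g(v)$. With
$$\pi=T\big(\alpha(v)-2^{g(u)},\ \beta(u)+2^{g(v)}\big),$$
the three bends of the edge $uv$ are
$$\begin{aligned}
&\pi+\ell\,(3\operatorname{col}(u)+1,\ 3\operatorname{row}(u)),\\
&\pi+\ell\,(3\operatorname{col}(v)+e,\ 3\operatorname{row}(u)),\\
&\pi+\ell\,(3\operatorname{col}(v)+e,\ 3\operatorname{row}(v)+1).
\end{aligned}$$
The ray of $u$ points east. The ray of $v$ points north if $e=0$ and south if $e=2$.

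*Rays lie on distinct lines.* Since $2^g\le k$, the point $\pi$ and the row of $u$ determine $u$ and $g(v)$, hence $\alpha(v)$, hence $v$. Symmetrically, $\pi$ and the column of $v$ determine the edge. The claim follows from Property 3.

*Rays avoid their own star.* We use coordinates relative to the vertex and consider the three kinds of elbows.

- The elbows of east rays have the form $(\ell,0)+T(a,2^g)$ with $|a|\le0.03L$. Their abscissas lie in $[0.96L,1.04L]$, and their heights are within $0.03$ of $2^g$. For equal $g$, a higher elbow lies further left. For different $g$, the heights differ by a factor above $1.9$ and the abscissas by a factor below $1.1$. So these elbows form a free set.
- The elbows of north rays have the form $(0,\ell)+T(-2^g,b)$ with $|b|\le0.03L$. This is the previous configuration rotated by $90^\circ$. These elbows lie to the left of the vertex.
- The elbows of south rays lie near $(2\ell,\ell)$ on one line of slope $L$, and their spokes have slopes in $[0.4,0.6]$. A south ray therefore passes to the right of the spokes to lower elbows and below the spokes to higher elbows.

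East rays have abscissa at least $0.96L$ and height at most $k+1$, so they miss the other two kinds of spokes. North rays lie to the left of the other two kinds, and south rays lie to their right. The description also shows that the spokes have distinct directions.

*Rays avoid the other stars.* The star of $v$ lies in the box
$$3\ell(\operatorname{col}(v),\operatorname{row}(v))+[-0.1\ell,2.1\ell]\times[-0.1\ell,1.1\ell].$$
So the stars are disjoint, and a ray can only meet stars in the row or column of its vertex.

An east ray is at most $k+0.03$ above its vertex. Each vertex further right in the row is at least $2k-0.06$ higher and is the lowest point of its star. So the ray passes below these stars. In the same way, since $\alpha$ grows in steps of $2k$, a north ray passes to the left of the higher stars in its column. A south ray passes to the right of the lower ones.

Hence only horizontal and vertical segments cross, and no bend lies on another edge. The drawing fits in a square of side $O(mk^3)$. For the least $k$ with $mk^2\ge n$, the area is $O(m^2k^6)=O(n^3/\log n)$. ∎

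## 4 3-bend RAC drawings of $K_n$ have nearly cubic area

**Theorem 3.** *The convex hull of every 3-bend RAC drawing of $K_n$ has area $\Omega(n^3/\log^2n)$.*

Suppose not. Then, for infinitely many $n$, there is a drawing whose convex hull has area
$$A=\varepsilon\,n^3/\log^2n,\qquad\text{where }\varepsilon\to0 .$$
We take $n$ large along this sequence. All implied constants are independent of $n$ and $\varepsilon$.

### 4.1 Outline of the proof

We first find $\Omega(n)$ vertices that each send $\Omega(n)$ rays east across one common segment and $\Omega(n)$ rays north across another. Since the area is small, each of these vertices is the corner of a thin L-shaped curve whose two spokes are long. Vertices that are close in one coordinate must then have nested curves.

An edge between the corners of two nested curves has to cross the curves in between. Usually one of its rays crosses many of them, and we call such a ray heavy. We finish by showing that there is not enough room for all heavy rays.

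### 4.2 Two perpendicular targets

A middle segment $\sigma$ is a *target* for a vertex set $U$ if there is a direction such that every $u\in U$ has $\Omega(n)$ rays of this direction that cross $\sigma$. An *arm* of $u$ consists of such a ray, cut off at $\sigma$, together with its spoke.

**Lemma 4.** *Some set of $\Omega(n)$ vertices has two perpendicular targets.*

*Proof.* We first claim that for every set $U$ of $\Omega(n)$ vertices there are two perpendicular middle segments, each of which is a target for its own subset of $U$ of size $\Omega(n)$.

By Property 2, some middle segment $\sigma$ is crossed by middle segments of $\Omega(n^2)$ edges within $U$. Call this edge set $F$, and let $s$ be the slope perpendicular to $\sigma$. Each edge of $F$ has at most one middle segment of slope other than $s$, and each crossing of middle segments within $F$ involves such a segment. By Property 2 again, some middle segment $\tau$ is crossed by $\Omega(n^2)$ of them, and these share a slope $s'\ne s$.

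The corresponding edges have middle segments of slopes $s$ and $s'$ only. By Property 2, two of these segments cross, so $s\perp s'$ and $\sigma\perp\tau$. Finally, every middle segment is a ray, and a vertex has fewer than $n$ rays. The claim follows by averaging.

Apply the claim up to three times, starting with all vertices. Each time, keep one of the two targets and pass to its subset. If one of the two new targets is perpendicular to an earlier target, we keep it and are done. Otherwise, we end with three targets for one set, no two of which are parallel or perpendicular.

Take three vertices of this set, and choose an arm from each of them to each target. By Property 1 we can do this greedily, so that no chosen spoke is parallel or perpendicular to a target or to another chosen spoke. Then no two of the nine arms cross, no two targets cross, and an arm meets the interior of a target only at its own end. Contracting a subsegment of each target gives a plane drawing of $K_{3,3}$, a contradiction. ∎

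Let $U$, $\sigma$ and $\tau$ be given by Lemma 4. Remove from $U$ the endpoints of the edges that contain $\sigma$ and $\tau$. After an isometry, the arms to $\sigma$ point east and the arms to $\tau$ point north. We call them *east arms* and *north arms*.

The grid is now a rotated copy of $\mathbb Z^2$. Let $L$ be the length of its shortest horizontal vector, which is also the length of its shortest vertical vector. The horizontal lines through grid points have spacing $1/L$, and $\Omega(n^2)$ of them cross $\sigma$. Hence $|\sigma|L=\Omega(n^2)$. Since $|\sigma|\ge L$, we get $|\sigma|=\Omega(n)$, and likewise $|\tau|=\Omega(n)$. The horizontal and vertical extents $W_x,W_y$ of the drawing therefore satisfy
$$|\tau|\le W_x\le \frac{2A}{|\sigma|}=O(A/n),\qquad |\sigma|\le W_y\le \frac{2A}{|\tau|}=O(A/n).\tag{1}$$

Put $\delta=\varepsilon^{1/3}n/\log n$. Then
$$A/n^2=o(\delta),\qquad A/(n\delta)=o(n),\qquad A/\delta^2=o(n).\tag{2}$$
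Tile the plane with axis-parallel square *cells* of side $\delta$. The convex hull meets $O(A/\delta^2+(W_x+W_y)/\delta+1)=o(n)$ cells.

### 4.3 Thin L-shapes

**Lemma 5.** *For some $D=\Theta(n/\log n)$, we can shrink $U$ by a constant factor and choose one east arm and one north arm for each $u\in U$ such that the following hold.*

- *(a) The elbow $p$ of the east arm satisfies $x(p)\ge x(u)+D$ and $|y(p)-y(u)|\le\delta$. The symmetric statement holds for the north arm.*
- *(b) All chosen spokes are oblique, and no two of them are parallel or perpendicular.*

*Proof.* We describe four steps for the east arms. Each step is also carried out for the north arms before the next one begins.

*Step 1: each vertex owns an interval of $\sigma$.* Losing constant factors, we may assume that the spokes of all east arms point into the same open quadrant. No two of them are perpendicular, so the east arms are disjoint apart from common vertices.

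Two east arms of $u$ and the part of $\sigma$ between them bound a simple pentagon. Its two angles at $\sigma$ cannot both be $270^\circ$, so both are $90^\circ$, and the rest of $\sigma$ lies outside. An east arm of another vertex lies inside the pentagon if it ends on this part of $\sigma$, and outside otherwise.

Hence the owners of the arms, read along $\sigma$, contain no alternation $u\dots v\dots u\dots v$. Such a sequence has at most $2|U|-1$ maximal constant blocks [5]. So $\Omega(n)$ vertices own a block of $\Omega(n)$ arms each. We keep only these vertices, and one such block for each.

The block of $u$ spans an interval $I_u\subseteq\sigma$. These intervals are disjoint, and so are pentagons that belong to different vertices. After discarding half of $U$, we have $|I_u|=O(|\sigma|/n)$. By (1) and (2),
$$|I_u|=o(\delta),\qquad |I_u|\,W_x=O(A/n).\tag{3}$$

The elbows of the block of $u$ form a free set. Indeed, a spoke cannot cross a ray. If it met the extension of a ray beyond $\sigma$, it would cross $\sigma$ within $I_u$, which is also impossible.

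*Step 2: the spokes have small height.* Suppose that an elbow of $u$ has vertical distance more than $\delta$ from $u$. Then all of them have vertical distance more than $\delta/2$. By (2) and (3), the last term in Lemma 1(1) is $O(W_x|I_u|/\delta)=o(n)$. So two elbows $p,p'$ have horizontal distance $\Omega(n)$.

The triangle $upp'$ has area $\Omega(\delta n)-O(|I_u|W_x)$. The area of the corresponding pentagon differs from this by at most $|I_u|W_x$, so it is $\Omega(\delta n)$. These pentagons are disjoint, so there are only $O(A/(n\delta))=o(n)$ such vertices. We discard them.

*Step 3: the spokes are long.* The vertical distances from $u$ to its elbows lie between $1/L$ and $W_y$. By (1), the logarithm in Lemma 1(1) is therefore $O(\log n)$.

Suppose that the spokes point to the right. Apply Lemma 1(1) to the left half of the elbows, using $a\le X$. It gives $X=\Omega(n/\log n)$. So, for a suitable $D$, half of the elbows have abscissa at least $x(u)+D$.

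Suppose that the spokes point to the left. Then $X=0$, and each half of the elbows has horizontal extent $\Omega(n)$. The leftmost elbow $p_u$ and the median elbow $p'_u$ thus satisfy $x(p_u)+D\le x(p'_u)\le x(u)-D$.

In both cases, $u$ has an oblique spoke of width at least $D$ and height at most $\delta$. From the north arms, it also has an oblique spoke of height at least $D$ and width at most $\delta$.

*Step 4: the spokes point to the right.* Suppose that they point to the left. As there are $o(n)$ cells, three vertices $u,v,w$ have $p'_u,p'_v,p'_w$ in one cell. Let $I_v$ lie between $I_u$ and $I_w$.

The rays from $p_u$ and $p_w$, together with $\sigma$, form three sides of a rectangle of height at most $2\delta$. This rectangle contains $p'_v$ and extends at least $D-\delta$ to the left of it. An oblique spoke of $v$ cannot cross any of the three sides. Hence $v$, which is to the right of $p'_v$, lies in the rectangle. But $v$ has an oblique spoke of height at least $D$ and width at most $\delta$, and this spoke must cross one of the three sides. This is a contradiction.

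Every vertex of $U$ now has $\Omega(n)$ arms of each kind that satisfy (a). By Property 1, each chosen spoke rules out at most four spokes of any vertex. After shrinking $U$ by a sufficiently large constant factor, a greedy choice gives (b). ∎

Note that $\delta=o(D)$. Let $\gamma_u$ be the union of the two chosen arms of $u$. Let $\rho_u$ be the height of its east ray and $\kappa_u$ the abscissa of its north ray.

The curve $\gamma_u$ lies in the quadrant $Q=\{x\le x(\sigma),\ y\le y(\tau)\}$ and splits it into two sides. The *inner* side contains the corner of $Q$, and the other side is *outer*. We write $u\prec v$ if $\kappa_u<\kappa_v$ and $\rho_u<\rho_v$.

**Property 4.** *If $u\prec v$, then $\gamma_v$ lies on the inner side of $\gamma_u$. If $\kappa_u<\kappa_v$ and $\rho_u>\rho_v$, then the two curves meet exactly once, where the east ray of $u$ crosses the north ray of $v$. In this case, $x(v)-x(u)\ge D-\delta$ and $y(u)-y(v)\ge D-\delta$.*

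*Proof.* By Lemma 5(b), two curves can meet only where an east ray crosses a north ray. If the east ray of $u$ crosses the north ray of $v$, then $\kappa_v\ge x(u)+D$ and $\rho_u\ge y(v)+D$. This implies $\kappa_u<\kappa_v$, $\rho_u>\rho_v$ and the stated bounds. Conversely, if $\kappa_u<\kappa_v$ and $\rho_u>\rho_v$, the ends of the curves alternate on the boundary of $Q$, so the curves meet. ∎

Put $B_x=x(\sigma)-\min_{u\in U}x(u)$ and $B_y=y(\tau)-\min_{u\in U}y(u)$. Both are at least $D$. The convex hull contains segments with vectors $(B_x,\eta)$ and $(\eta',B_y)$, where $|\eta|,|\eta'|\le\delta$. Hence $A\ge(B_xB_y-\delta^2)/2$, and
$$B_xB_y\le4A.\tag{4}$$

### 4.4 Capsules

Color the cells by their two indices modulo $5$, and keep only the vertices of $U$ in the best of the $25$ color classes. By Property 4, the vertices in one cell form a chain under $\prec$.

This chain is consecutive along $\sigma$. To see this, let $u\prec u'$ share a cell and let $\rho_u<\rho_z<\rho_{u'}$. Then $|y(z)-y(u)|\le3\delta$ and $|y(z)-y(u')|\le3\delta$, so $u\prec z\prec u'$ by Property 4. Thus $|x(z)-x(u)|\le3\delta$, and $z$ lies in the same cell. Symmetrically, the chain is consecutive along $\tau$.

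Split each chain into blocks of eleven consecutive vertices, discarding $o(n)$ leftover vertices in total. We call these blocks *capsules*. The sixth vertex $u$ of a capsule is its *center*, and the curves of the first and last vertex are its *walls*. Let $R(u)$ be the closed region of $Q$ between the walls.

Different capsules occupy disjoint intervals of $\sigma$ and of $\tau$. In particular, if $u\prec v$ are centers, then $R(u)$ lies on the outer side of all curves of the capsule of $v$, and $R(v)$ on the inner side of all curves of the capsule of $u$. After discarding at most half of the capsules, we may assume that
$$|R(u)\cap\sigma|=O(B_y/n),\qquad |R(u)\cap\tau|=O(B_x/n).\tag{5}$$
There remain $M=\Omega(n)$ capsules.

An edge between two centers is *ordinary* if it contains no chosen arm and its spokes are oblique. All but $O(n)$ edges between centers are ordinary. The *stem* of an ordinary edge at an endpoint $u$ is its maximal initial part, starting at $u$, that consists of oblique segments.

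The *reach* $\lambda(u)$ of a center $u$ is the largest abscissa attained by the following spokes: the eleven chosen east spokes of its capsule, and the spokes of $u$ on ordinary edges.

**Property 5.** *Let $u$ be a center.*

- *(a) Every stem at $u$ lies in the interior of $R(u)$.*
- *(b) Let $w$ be a center that is incomparable with $u$, with $\kappa_w>\kappa_u$. Then every stem at $u$ lies on the outer side of $\gamma_w$ and to the left of the line $x=\kappa_w$. Moreover, $\lambda(u)<\kappa_w$.*
- *(c) A vertical segment of an ordinary edge that crosses both walls of $u$ has abscissa greater than $\lambda(u)$.*

*Proof.* (a) An oblique segment crosses neither $\sigma$, nor $\tau$, nor a chosen ray. By Lemma 5(b), it crosses at most one chosen spoke. A stem has at most four segments, but it would have to meet five curves to reach a wall.

(b) By Property 4, the north ray of $w$ crosses the east rays of both walls of $u$, and so cuts $R(u)$ into two parts. The left part contains the vertices of the capsule and lies on the outer side of $\gamma_w$. No stem and no chosen spoke can cross this ray.

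(c) The segment crosses the walls in their east rays. So it lies to the right of the cell of $u$ and contains a whole vertical section of $R(u)$. The spokes that define $\lambda(u)$ lie in $R(u)$, start in that cell, and cannot cross the segment. ∎

**Lemma 6.** *There is a set $S$ of centers whose number $\Phi$ of comparable pairs satisfies*
$$\Phi=\Omega\big((B_x+B_y)\,\varepsilon^{-1}\log n\big)\qquad\text{and}\qquad\Phi\ge n^{3/2},$$
*and in which every vertex is comparable with at most $\Delta=O(\Phi\log n/n)$ others.*

*Proof.* Consider any set of at least $M/2$ centers. It is covered by $O(B_x/D)$ vertical slabs of width $D/2$, and also by $O(B_y/D)$ horizontal ones. By Property 4, vertices in a common slab are comparable. By convexity, the set has
$$\Omega\!\left(\frac{n^2D}{\min\{B_x,B_y\}}\right)-O(n)$$
comparable pairs. By (4), the first term is both $\Omega((B_x+B_y)\varepsilon^{-1}\log n)$ and $\Omega(n^{3/2}/\sqrt\varepsilon)$. So every such set satisfies the two bounds on $\Phi$.

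Start with all centers. While some vertex lies in more than a $(6\ln n)/M$ fraction of the remaining comparable pairs, delete it. After $\lfloor M/2\rfloor$ deletions, only $O(n^2\cdot n^{-3})<1$ pairs would remain, contradicting the above. So the process stops earlier, with a set $S$ as required. ∎

### 4.5 Counting heavy rays

Put $t=\lfloor\Phi/(100n)\rfloor$, so that $\Delta/t=O(\log n)$. Consider a ray of a vertex $z\in S$ on an ordinary edge. We call it *heavy* if it crosses at least $t$ curves $\gamma_w$ with $w\in S$ and $w\succ z$, or at least $t$ curves $\gamma_w$ with $w\in S$ and $w\prec z$.

**Lemma 7.** *There are at least $\Phi/10$ heavy rays.*

*Proof.* At least $\Phi/4$ pairs $u\prec v$ in $S$ are joined by ordinary edges. For such an edge, let $p\in R(u)$ and $q\in R(v)$ be the ends of its two stems. These regions are disjoint, so by Property 5(a) the edge is not entirely oblique. Its part between $p$ and $q$ consists of one axis-parallel middle segment, or of two perpendicular ones. This part lies in $Q$, since $p$ and $q$ do.

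There are two types. The part is a vertical ray of $u$ followed by a horizontal ray of $v$, or it is a horizontal ray of $u$ followed by a vertical ray of $v$. In each type, one of the two rays may be absent. By symmetry, at least $\Phi/8$ edges have the first type.

Call such an edge $uv$ *deep* if at least $2t$ vertices $w\in S$ satisfy $w\prec v$ and $\kappa_w>\kappa_u$. For each $v$, at most $2t$ edges fail to be deep. So at least $\Phi/8-2tn\ge\Phi/10$ edges are deep.

Take a deep edge and one of these vertices $w$. The point $q$ lies on the inner side of $\gamma_w$. The point $p$ lies on the outer side: this is clear if $u\prec w$, and otherwise it follows from Property 5(b). So one of the two rays crosses $\gamma_w$.

If the vertical ray of $u$ does so, it crosses the east ray of $w$. Then $x(p)>\kappa_w$, and Property 5(b) gives $u\prec w$. Consequently, either the ray of $u$ crosses $t$ curves $\gamma_w$ with $w\succ u$, or the ray of $v$ crosses $t$ curves $\gamma_w$ with $w\prec v$. Thus every deep edge contains a heavy ray. ∎

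**Lemma 8.** *There are $O((B_x+B_y)\log n+n)$ heavy rays.*

*Proof.* By symmetry, it suffices to count the vertical heavy rays. We first count those that cross $t$ curves $\gamma_w$ with $w\succ z$, where $z$ is the vertex of the ray.

Such a ray starts in $R(z)$ and leaves it through the east ray of the inner wall. So it points north and has abscissa at least $x(z)+D-\delta$. Let $z$ have $N_z\ge1$ such rays. Let $s_z$ be the leftmost one, let $\xi_z$ be its abscissa, and put $J_z=[\xi_z,\lambda(z)]$.

*Many rays need a long interval.* The elbows of the $N_z$ rays have abscissas in $J_z$ and lie between the east arms of the two walls. The east spoke of a wall has slope at most $1$ in absolute value, and it ends at abscissa at most $\lambda(z)$. Over $J_z$, the east arm of a wall is therefore within $|J_z|$ of the height of its ray. By (5), the elbows have vertical extent at most $2|J_z|+O(B_y/n)$.

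These elbows form a free set with respect to the direction north, because their spokes lie in $R(z)$ and their rays leave it. The spokes have width at least $D-\delta$ and height at most $2\delta$. Lemma 1(2), with the axes exchanged, gives
$$N_z\le5|J_z|+O(B_y/n)+1.\tag{6}$$

*Few intervals overlap.* Suppose that $J_{z_1},\dots,J_{z_r}$ contain a common point $\xi$. If $z_i$ and $z_j$ were incomparable with $\kappa_{z_i}<\kappa_{z_j}$, Property 5(b) would give $\lambda(z_i)<\kappa_{z_j}<\xi_{z_j}$, which is impossible. So we may assume $z_1\prec\dots\prec z_r$.

Let $Z_i$ be the set of vertices $w\in S$ with $w\succ z_i$ whose curves are crossed by $s_{z_i}$. Then $|Z_i|\ge t$. For $i<r$, no $w\in Z_i$ satisfies $w\succ z_{i+1}$. Otherwise, $s_{z_i}$ would cross both walls of $z_{i+1}$ at abscissa $\xi_{z_i}\le\xi\le\lambda(z_{i+1})$, contrary to Property 5(c).

Hence the sets $Z_i$ are pairwise disjoint. All their members are comparable with $z_1$, so $r\le\Delta/t$.

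All intervals $J_z$ lie in a common interval of length $B_x$. Therefore $\sum_z|J_z|\le B_x\Delta/t=O(B_x\log n)$. Summing (6) gives $\sum_zN_z=O(B_x\log n+B_y+n)$.

The vertical heavy rays that cross $t$ curves $\gamma_w$ with $w\prec z$ leave $R(z)$ through the outer wall and point south. The same argument applies to them, with $\prec$ reversed. ∎

Lemmas 7 and 8 give $\Phi=O((B_x+B_y)\log n+n)$. Since $\varepsilon\to0$, this contradicts Lemma 6, and Theorem 3 is proved. ∎

**Corollary 9.** *With probability tending to $1$, every 3-bend RAC drawing of the random graph $G(n,1/2)$ has area $\Omega(n^3/\log^2n)$.*

*Proof.* There are at most $2^n(n!)^2$ ways to choose a vertex set together with two linear orders on it. Suppose that the orders agree on $\Phi\ge n^{3/2}$ pairs. By Chernoff's bound, fewer than $\Phi/3$ of these pairs are edges with probability at most $e^{-\Phi/36}$. By the union bound, with probability tending to $1$ this happens for no choice.

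The proof of Theorem 3 used completeness in two places. Lemma 4 needs that any $\Omega(n)$ vertices span $\Omega(n^2)$ edges, which is the case of two equal orders. Lemma 7 needs that $\Phi/4$ comparable pairs are joined by ordinary edges, which is the case of the orders given by $\kappa$ and $\rho$. ∎

## 5 4-bend RAC drawings

With a fourth bend, all rays can point east, and no L-shapes arise.

**Theorem 10.** *Every $n$-vertex graph has a 4-bend RAC drawing of area $O(n^{8/3})$.*

*Proof.* Let $k=\max\{2,\lceil n^{1/3}\rceil\}$ and $L=100k^2$. We draw the complete graph on the triples $u=(i,s,t)\in\{0,\dots,k-1\}^3$. The vertex $u$ has column $i$ and row $r=sk+t$, and we place it at $T(0,2ki-1)+\ell\,(6ki,2r)$.

Direct each edge from $u=(i,s,t)$ to $v=(i',s',t')$ so that $i\le i'$, and let $r'$ be the row of $v$. Put $\pi=T(a,b)$, where
$$a=ks'+\big((i'+s)\bmod k\big),\qquad b=2ki+\big((t+t')\bmod k\big).$$
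The four bends of the edge are $\pi+\ell z$, where $z$ runs through
$$(6ki+3k,\ 2r),\quad(6ki'+4k+t',\ 2r),\quad(6ki'+4k+t',\ 2r'+1),\quad(6ki'+3k,\ 2r'+1).$$
So the edge has a *low* east ray of $u$, a vertical segment, and a *high* east ray of $v$.

*Middle segments do not overlap.* The point $\pi$ determines $i$ and $s'$, and $\pi$ together with either endpoint determines the other endpoint. By Property 3, the line of a low ray determines $r$ and $\pi$, hence the edge. The line of a vertical segment determines $i'$, $t'$ and $\pi$, hence the edge. A high ray stays within its column, and this column and its line determine $v$ and $\pi$, hence the edge.

*Rays avoid their own star.* Relative to a vertex, its low elbows have the form $(3k\ell,0)+T(a,c)$ with $0\le a<k^2$ and $1\le c\le k$. Its high elbows have the form $(3k\ell,\ell)+T(a,c)$ with $|c|<2k^2$, where $a$ takes only $k$ consecutive values.

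Consider two elbows of the same kind. If they have the same $c$, the higher one lies further left. Otherwise their heights differ by at least $0.99$, and we compare ratios.

- For low elbows, the ratio of the heights is at least $1+0.99/k$, and that of the abscissas is at most $1+1/(300k)$.
- For high elbows, the ratio of the heights is at least $1+0.9/L$, and that of the abscissas is at most $1+1/(2L)$.

For one low and one high elbow, the ratio of the heights exceeds $2$, while that of the abscissas is below $2$. So all elbows of a vertex form a free set.

*Middle segments avoid the other stars.* The star of $u$ lies in the box $\ell\,\big([6ki-0.1,\ 6ki+3k+0.1]\times[2r-0.1,\ 2r+1.1]\big)$. These boxes are disjoint. The vertical segments run between their columns, and the high rays end before the next column. A low ray is at most $k$ above its vertex. The vertices further right in the row are at least $2k$ higher and are the lowest points of their stars.

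Hence the drawing is RAC. It fits in a square of side $O(k^2L)=O(n^{4/3})$. ∎

## 6 Conclusion and Open Problems

We showed that the worst-case area of 3-bend RAC drawings lies between $\Omega(n^3/\log^2n)$ and $O(n^3/\log n)$, and that a fourth bend reduces it to $O(n^{8/3})$. The following questions remain.

- Is the area for three bends $\Theta(n^3/\log n)$? Our lower bound loses a logarithm in two independent places: in the number of cells needed to obtain capsules, and in the bound on $\Delta$ in Lemma 6.
- Is the exponent $8/3$ optimal for four bends? The proof of Lemma 4 uses that every middle segment is a ray, which fails in that setting.
- Our constructions do not prevent adjacent edges from crossing. Can the same bounds be attained by simple drawings?
- How does the area for three bends depend on the number of edges and on the chromatic number?
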